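\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\ld}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Carlsson's conjecture for flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary: 20H15, 57S17;
Secondary: 57S30, 20C15, 55M20.\\
{\it Key words and phrases.} Flat manifold, Bieberbach group, free action,
Halperin-Carlsson conjecture, Hantzsche-Wendt manifold.}

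\begin{document}

\begin{abstract}
We prove that if $\Z_2^{\,k}$ acts freely on a closed flat manifold, then
$2^k$ divides the sum of its rational Betti numbers. Hence Carlsson's
conjecture on free actions of $\Z_2^{\,k}$ holds for flat manifolds of every
dimension and every holonomy group. We also treat actions which are not free,
restrict the groups acting freely on flat rational homology spheres, and
obtain partial results for odd primes.
\end{abstract}

\maketitle

\section{Introduction}

By a flat manifold we mean a closed connected Riemannian manifold whose
curvature vanishes. By the Bieberbach theorems it is the quotient of a torus by
a free action of a finite group, its holonomy group, and every finite group
arises in this way (cf.\ \cite{Ch}). Very little of the rational homology of
the torus need survive in the quotient. Write
$$b(M)=\sum_j\dim H_j(M,\Q)$$
for the total rational Betti number. The $n$-torus has $b=2^n$, while the
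generalized Hantzsche-Wendt manifolds of Rossetti and Szczepa\'nski \cite{RS}
(GHW manifolds for short), that is, the flat $n$-manifolds with holonomy group
$\Z_2^{\,n-1}$, all have $b=2$. The oriented ones are rational homology spheres
(cf.\ \cite{Sz}). Both the rational homology and the symmetries of GHW
manifolds are studied in \cite{RS}.

In this article we show that, for every flat manifold, the first of these
controls the second. The expected relation is the following conjecture of
Carlsson \cite{Ca}:
\begin{quote}
{\it if $\Z_2^{\,k}$ acts freely on a finite complex $X$, then
$\sum_j\dim H_j(X,\Z_2)\ge 2^k$.}
\end{quote}
Together with its analogues for $\Z_p^{\,k}$ and for tori \cite{Ha}, in which
the bound is again $2^k$, it is known as the Halperin-Carlsson conjecture.

Carlsson's conjecture is known for small $k$ and for some special actions, for
instance those whose orbit space is a small cover \cite{Yu}. When $X$ is a
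torus it is contained in the work of Adem and Benson \cite{AB} and of
Yal\c c\i n \cite{Ya}. For odd primes its algebraic generalization is false
\cite{IW}. The version for actions of tori was proved for real Bott manifolds
by Choi, Masuda and Oum \cite{CMO}, and for all flat manifolds by Kamishima and
Nakayama \cite{KN}. A torus acting effectively on a flat manifold is already
detected by the first Betti number. This is not so for a finite group, which
moreover may act non-trivially on homology.

Our main result is that, if $\Z_2^{\,k}$ acts freely on a flat manifold $M$,
then
$$2^k\ \text{ divides }\ b(M)$$
(Theorem \ref{main}). There is no restriction on the holonomy group, and the
action is only assumed to be continuous. This proves Carlsson's conjecture for
flat manifolds (Corollary \ref{carlsson}), and it says more than the conjecture
in two respects: the inequality becomes a divisibility, and the torsion in
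homology is not needed. Both improvements fail already for three-dimensional
nilmanifolds.

In fact we show that every action of $\Z_2^{\,k}$ on $M$, free or not, has an
orbit whose cardinality divides $b(M)$. So the total Betti number takes over a
role normally played by the Euler characteristic, which is zero for flat
manifolds. As consequences, a finite group acting freely on a flat rational
homology sphere has cyclic Sylow $2$-subgroups, and a finite group acting
freely on a Hantzsche-Wendt manifold of dimension at least three is a cyclic
$2$-group (Theorem \ref{spheres}).

The idea of the proof is the following. The number $b(M)$ is the average of
$\det(Id+A)$ over the holonomy group. Suppose that this group has a central
involution $z$. Replacing $A$ by $zA$ does not change the average, but on the
$(-1)$-eigenspace of $z$ it turns $\det(Id+A)$ into the Lefschetz number
$\det(Id-A)$. The Hopf trace formula then expresses the average through flat
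manifolds of smaller dimension. A central involution need not exist, but
Brauer's induction theorem reduces the problem to nilpotent holonomy groups,
which have one unless their order is odd. The resulting statement about
characters is Theorem \ref{char}.

The method is special to the prime $2$. For odd $p$ we obtain the
Halperin-Carlsson bound only under assumptions on the holonomy group (Theorem
\ref{odd}). They are satisfied by all GHW manifolds, but the general case
remains open. Section \ref{examples} contains examples showing that the results
are sharp, and we close with some questions.

\section{Preliminaries and Notations}\label{pn}

We shall need crystallographic groups with torsion, and it is convenient to
allow actions which are not effective.

\begin{definition}{\rm
A {\it Euclidean group} of dimension $n\ge0$ is a group $\Pi$ together with a
properly discontinuous, cocompact, isometric action on a Euclidean vector space
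$V$ of dimension $n$.
}\end{definition}

We write the action as $\g x=\rho(\g)x+s(\g)$ and call $\rho(\Pi)$ the {\it
holonomy group} of $\Pi$. The kernel of the action is finite. By the Bieberbach
theorems, $\rho(\Pi)$ is finite and $\Ld=s(\ker\rho)$ is a lattice in $V$. The
torsion-free Euclidean groups are the Bieberbach groups.

Let $V=V_1\oplus V_2$ be an orthogonal decomposition into
$\rho(\Pi)$-invariant subspaces, each spanned by vectors of $\Ld$. We call such
a decomposition {\it rational}. The group $\Pi$ acts on each factor $V_i$, with
linear part $\rho_i$, and every subgroup of finite index in $\Ld$ projects onto
a lattice in $V_i$. For $x\in V_1$, the stabilizer $\Pi_x$ preserves the affine
subspace $x+V_2$ and contains elements translating by all vectors of
$\Ld\cap V_2$. Hence $\Pi_x$ is a Euclidean group acting on $V_2$, with
holonomy group $\rho_2(\Pi_x)$.

Now let a finite group $K$ act by homeomorphisms on a flat manifold
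$M=\R^n/\G$. The pairs $(g,h)$, where $g\in K$ and $h$ is a homeomorphism of
$\R^n$ covering $g$, form a group $\Pi$, and there is a short exact sequence
\begin{equation}\label{lifts}
1\longrightarrow\G\longrightarrow\Pi\stackrel{\varphi}{\longrightarrow}K
\longrightarrow1.
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lift}
The group $\Pi$ has the structure of a Euclidean group for which $\rho|_\G$ is
the holonomy representation of $M$. If $F\subset\Pi$ is a finite $p$-subgroup,
then $\varphi(F)$ fixes a point of $M$. If $K$ acts freely, then $\Pi$ is
torsion-free.
\end{lemma}

\begin{proof}
The translation subgroup $L$ of $\G$ is characteristic, so it is a normal
subgroup of finite index in $\Pi$. Let $\rho$ be the action by conjugation on
$V=L\otimes\R$, and choose an invariant inner product. Since $H^2(\Pi/L,V)=0$,
the inclusion $L\to V$ extends to a $1$-cocycle $s:\Pi\to V$. This defines the
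required action. By Smith's theorem, a finite $p$-group acting on $\R^n$ by
homeomorphisms has a fixed point (cf.\ \cite{Bre}, Ch.~III), which gives the
second assertion. The third follows, because $\varphi$ is injective on finite
subgroups.
\end{proof}

A function $u:\Pi\to\C$ is {\it periodic} if it factors through a finite
quotient of $\Pi$. Its average over such a quotient does not depend on the
quotient chosen. We call it the {\it mean} of $u$ and denote it by
$\la u\ra_\Pi$. For every $\zeta\in\Pi$, the function $\g\mapsto u(\zeta\g)$
has the same mean as $u$. The restriction of $u$ to any subgroup $\Pi'$, of
finite index or not, is periodic, and we write $\la u\ra_{\Pi'}$ for its mean.

By a {\it character} of $\Pi$ we always mean a complex character of a finite
quotient. A {\it generalized character} is an integral linear combination of
characters. Generalized characters form a ring, and their means are integers.

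For a Euclidean group $\G$, the space $V/\G$ is the quotient of a torus by a
finite group, so $H_j(V/\G,\R)\simeq(\ext^jV)^\G$. The character of $\ext^*V$
is $\det(Id+\rho)$. Therefore
\begin{equation}\label{betti}
b(V/\G)=\dim(\ext^*V)^\G=\la\det(Id+\rho)\ra_\G\ \ge\ 1 .
\end{equation}

Finally we recall Brauer's induction theorem (\cite{Se}, \S10.5). Every
character $\theta$ of a finite group $Q$ can be written as
$\sum_ia_i\,\mathrm{Ind}_{H_i}^Q\psi_i$, where $a_i\in\Z$, the subgroups $H_i$
are nilpotent, and the $\psi_i$ are characters of degree one. By Frobenius
reciprocity, for every class function $u$ on $Q$,
\begin{equation}\label{brauer}
\la\theta u\ra_Q=\sum_ia_i\,\la\psi_iu\ra_{H_i}.
\end{equation}

\section{The Character of the Exterior Algebra}\label{character}

The following algebraic result is the source of everything we prove at the
prime $2$. If $\Pi$ is torsion-free, it applies with $r=0$.

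\begin{theorem}\label{char}
Let $\Pi$ be a Euclidean group and let $\varphi:\Pi\to\Z_2^{\,k}$ be a
homomorphism. Let $r\ge0$ be an integer such that $|\varphi(F)|\le2^r$ for
every finite subgroup $F$ of $\Pi$. Then for every function
$f:\Z_2^{\,k}\to\Z$,
$$u_f(\g)=2^r\,f(\varphi(\g))\,\det(Id+\rho(\g))$$
is a generalized character of $\Pi$.
\end{theorem}

The proof rests on three lemmas. The first one is the usual computation of an
equivariant Euler characteristic by orbits of cells (compare \cite{Bro},
Ch.~IX).

\begin{lemma}\label{cells}
Let $\Pi$ be a Euclidean group, $V=V_1\oplus V_2$ a rational decomposition, and
$u$ a periodic class function on $\Pi$. Then there are points
$x_1,\dots,x_t\in V_1$ and signs $\varepsilon_i=\pm1$ such that
$$\la u\cdot\det(Id-\rho_1)\ra_\Pi
=\sum_{i=1}^t\varepsilon_i\,\la u\ra_{\Pi_{x_i}}.$$
\end{lemma}

\begin{proof}
Choose a normal subgroup $\Delta\subset\ker\rho$ of finite index in $\Pi$ such
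that $u$ factors through $Q=\Pi/\Delta$. The group $\Delta$ acts on $V_1$
through a lattice of translations. So $T=V_1/\Delta$ is a torus on which $Q$
acts isometrically, and the Lefschetz number of $q\in Q$ is
$\det(Id-\rho_1(q))$.

Take a $Q$-invariant triangulation of $T$ (cf.\ \cite{Il}). After a barycentric
subdivision, the stabilizer $Q_c$ of each simplex $c$ fixes $c$ pointwise. The
Hopf trace formula gives
$$\det(Id-\rho_1(q))=\sum_{c\,:\;q\in Q_c}(-1)^{\dim c},$$
and hence
$$\la u\cdot\det(Id-\rho_1)\ra_\Pi
=\frac1{|Q|}\sum_c(-1)^{\dim c}\sum_{q\in Q_c}u(q).$$
As $u$ is a class function, the inner sum depends only on the orbit of $c$,
which has $|Q|/|Q_c|$ elements. If $c_1,\dots,c_t$ represent the orbits, the
right hand side is therefore $\sum_i(-1)^{\dim c_i}\la u\ra_{Q_{c_i}}$.

Let $x_i\in V_1$ be a lift of the barycenter of $c_i$. The preimage of
$Q_{c_i}$ in $\Pi$ is $\Delta\Pi_{x_i}$. Thus $\Pi_{x_i}$ maps onto $Q_{c_i}$,
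and $\la u\ra_{Q_{c_i}}=\la u\ra_{\Pi_{x_i}}$.
\end{proof}

\begin{lemma}\label{oddorder}
Theorem \ref{char} holds when the holonomy group $G=\rho(\Pi)$ has odd order.
\end{lemma}

\begin{proof}
Put $d=\dim V^G$ and $E=\varphi(\Pi)$, and let $F$ be the kernel of the action
of $\Pi$. Since $\ker\rho$ has odd index, $\varphi(\ker\rho)=E$. So $\varphi$
induces a $G$-invariant epimorphism
$$\Ld\simeq(\ker\rho)/F\longrightarrow E/\varphi(F).$$
As $|G|$ is odd, each $\ld\in\Ld$ has the same image as $\sum_{g\in G}g\ld$.
Hence $\Ld^G\simeq\Z^d$ already maps onto $E/\varphi(F)$. The group $F$ is
finite, and we conclude that $|E|$ divides $2^{r+d}$.

The characters of $E$ of degree one take the values $\pm1$. By Fourier
inversion, the restriction of $|E|\,f$ to $E$ is an integral combination of
them. Therefore $2^{r+d}(f\circ\varphi)$ is a generalized character of $\Pi$.
The function $u_f$ is its product with the character of $\ext^*V'$, where $V'$
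is the orthogonal complement of $V^G$.
\end{proof}

\begin{lemma}\label{nilpotent}
In the situation of Theorem \ref{char}, assume that $\rho(\Pi)$ is nilpotent.
Then $\la\psi u_f\ra_\Pi$ is an algebraic integer for every character $\psi$ of
$\Pi$ of degree one.
\end{lemma}

\begin{proof}
We keep $k$ and $r$ fixed and use induction on $\dim V$, for all $\Pi$,
$\varphi$, $f$ and $\psi$ at once. If $\rho(\Pi)$ has odd order, and in
particular if $V=0$, the claim follows from Lemma \ref{oddorder}.

Otherwise $\rho(\Pi)$, being nilpotent of even order, contains a central
element $z$ of order two. Choose $\zeta\in\Pi$ with $\rho(\zeta)=z$. Let $V_1$
and $V_2$ be the eigenspaces of $z$ for the eigenvalues $-1$ and $1$
respectively. They are $\rho(\Pi)$-invariant because $z$ is central, and they
are spanned by lattice vectors because $z$ preserves $\Ld$. So
$V=V_1\oplus V_2$ is a rational decomposition, and $\dim V_2<\dim V$. For every
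$\g\in\Pi$ we have
\begin{equation}\label{shift}
\det(Id+\rho(\zeta\g))=\det(Id-\rho_1(\g))\,\det(Id+\rho_2(\g)).
\end{equation}
Define $f':\Z_2^{\,k}\to\Z$ by $f'(e)=f(\varphi(\zeta)+e)$, and put
$$v(\g)=\psi(\g)\cdot2^r\,f'(\varphi(\g))\,\det(Id+\rho_2(\g)).$$
This is a periodic class function on $\Pi$, and by (\ref{shift}),
$$\psi(\zeta\g)\,u_f(\zeta\g)=\psi(\zeta)\,v(\g)\,\det(Id-\rho_1(\g)).$$
We take means over $\g\in\Pi$ and apply Lemma \ref{cells}. This gives
\begin{equation}\label{step}
\la\psi u_f\ra_\Pi
=\psi(\zeta)\sum_{i=1}^t\varepsilon_i\,\la v\ra_{\Pi_{x_i}},
\qquad x_i\in V_1.
\end{equation}

Each $\Pi_{x_i}$ is a Euclidean group acting on $V_2$, with linear part
$\rho_2$. Its holonomy group is a quotient of a subgroup of $\rho(\Pi)$, so it
is nilpotent. Its finite subgroups are finite subgroups of $\Pi$, so the
restriction of $\varphi$ satisfies the hypothesis with the same $r$. The
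restriction of $v$ is the function $\psi u_{f'}$ for this Euclidean group. By
induction, every $\la v\ra_{\Pi_{x_i}}$ is an algebraic integer. Since
$\psi(\zeta)$ is a root of unity, the lemma follows from (\ref{step}).
\end{proof}

\smallskip
\noindent{\it Proof of Theorem \ref{char}.}
Let $Q=\Pi/(\ker\rho\cap\ker\varphi)$. This is a finite group and $u_f$ is a
class function on it. It suffices to show that $\la\theta u_f\ra_Q\in\Z$ for
every character $\theta$ of $Q$.

The function $f\circ\varphi$ is a rational linear combination of characters,
and $\det(Id+\rho)$ is a character. So $\la\theta u_f\ra_Q$ is rational. On the
other hand, by (\ref{brauer}),
$$\la\theta u_f\ra_Q=\sum_ia_i\,\la\psi_iu_f\ra_{\Pi_i},\qquad a_i\in\Z,$$
where $\Pi_i$ is the preimage in $\Pi$ of a nilpotent subgroup of $Q$ and
$\psi_i$ has degree one. Each $\Pi_i$ has finite index in $\Pi$, so it is a
Euclidean group acting on $V$, and its holonomy group is nilpotent. By Lemma
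\ref{nilpotent}, $\la\theta u_f\ra_Q$ is an algebraic integer. Being rational,
it is an integer. \qed

\begin{cor}\label{divides}
In the situation of Theorem \ref{char}, assume that $\varphi$ is onto and
$r\le k$. Then $2^{k-r}$ divides $b(V/\ker\varphi)$.
\end{cor}

\begin{proof}
Let $f$ be the characteristic function of $0\in\Z_2^{\,k}$. By (\ref{betti}),
the integer $\la u_f\ra_\Pi$ equals $2^{r-k}\,b(V/\ker\varphi)$.
\end{proof}

\section{Actions of 2-Groups on Flat Manifolds}\label{actions}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Z_2^{\,k}$ act by homeomorphisms on a flat manifold $M$. Then there is an
orbit whose cardinality divides $b(M)$. In particular, if the action is free,
then $2^k$ divides $b(M)$.
\end{theorem}

\begin{proof}
Consider the extension (\ref{lifts}) with $K=\Z_2^{\,k}$, and make $\Pi$ a
Euclidean group by Lemma \ref{lift}. By (\ref{betti}), $b(V/\G)=b(M)$. Every
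finite subgroup of $\Pi$ embeds in $\Z_2^{\,k}$. Let $F$ be one of the largest
order, say $2^r$. By Corollary \ref{divides}, $2^{k-r}$ divides $b(M)$. By
Lemma \ref{lift}, $\varphi(F)$ fixes a point of $M$, and the cardinality of the
orbit of this point divides $2^{k-r}$.
\end{proof}

Since $b(M)>0$ and $\dim H_j(M,\Z_2)\ge\dim H_j(M,\Q)$, we obtain Carlsson's
conjecture for flat manifolds.

\begin{cor}\label{carlsson}
If $\Z_2^{\,k}$ acts freely on a flat manifold $M$, then
$$\sum_j\dim H_j(M,\Z_2)\ \ge\ \sum_j\dim H_j(M,\Q)\ \ge\ 2^k.$$
\end{cor}

Unlike Betti numbers with coefficients in $\Z_2$, rational Betti numbers cannot
increase when one divides by a finite group. This lets us pass to arbitrary
$2$-groups.

\begin{theorem}\label{twogroups}
Let a finite $2$-group $S$ act by homeomorphisms on a flat manifold $M$. Then
for some $x\in M$, the group $S$ is generated by the stabilizer $S_x$ and at
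most $\log_2b(M)$ further elements.
\end{theorem}

\begin{proof}
Consider (\ref{lifts}) with $K=S$. Let $\bar\varphi$ be the composition of
$\varphi$ with the projection onto the Frattini quotient
$S/\Phi(S)\simeq\Z_2^{\,k}$. Choose a finite subgroup $F\subset\Pi$ for which
$|\bar\varphi(F)|=2^r$ is largest. Since $\G\subset\ker\bar\varphi$, Corollary
\ref{divides} and (\ref{betti}) give
$$2^{k-r}\le b(V/\ker\bar\varphi)\le b(M).$$
By the Burnside basis theorem, $S$ is generated by $\varphi(F)$ and $k-r$
further elements. The group $F$ embeds in $S$, so $\varphi(F)$ fixes a point of
$M$ by Lemma \ref{lift}.
\end{proof}

\begin{remark}{\rm
(i) The same argument applies to flat orbifolds, since finite subgroups of a
Euclidean group have fixed points in $V$. For example, let $\G$ be a normal
subgroup of a crystallographic group $\Pi$, of index a power of two, and assume
that $V/\G$ has the rational homology of a point. Then $\Pi/\G$ has a fixed
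point in $V/\G$. Smith's theorem would require acyclicity with coefficients in
$\Z_2$.

(ii) There is a version with local coefficients. Let $\Z_2^{\,k}$ act freely on
$M$, and let $W$ be a complex representation of $\Pi=\pi_1(M/\Z_2^{\,k})$ with
finite image and character $\theta$. Then $H_j(M,W)\simeq(\ext^jV\otimes W)^\G$.
With $f$ as in Corollary \ref{divides}, the integrality of
$\la\theta u_f\ra_\Pi$ says that $2^k$ divides $\sum_j\dim H_j(M,W)$.

(iii) The proof of Lemma \ref{lift} uses only that the universal cover of $M$
is contractible and finite-dimensional. So the results of this section hold for
cellular actions on any finite complex homotopy equivalent to a flat manifold.
}\end{remark}

\section{Odd Primes}\label{oddprimes}

The rotations of the circle show that there is no divisibility statement for
odd $p$. We prove the Halperin-Carlsson inequality, again in rational form, in
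two cases.

\begin{theorem}\label{odd}
Let $p$ be an odd prime, and let $\Z_p^{\,k}$ act freely on a flat manifold $M$
with holonomy group $G$ and first Betti number $\beta_1$.

{\rm(i)} If $p$ does not divide $|G|$, then $k\le\beta_1$, and so
$2^k\le b(M)$.

{\rm(ii)} If $p\ge5$ and $G$ has a normal $p$-complement, for instance if $G$
is nilpotent, then $2^k\le b(M)$.
\end{theorem}

Consider (\ref{lifts}) with $K=\Z_p^{\,k}$. By Lemma \ref{lift}, $\Pi$ is a
Bieberbach group, and we identify $\ker\rho$ with $\Ld$. In both cases $G$ has
a normal $p$-complement $N$. It is characteristic in $G$, so it is also a
normal $p$-complement of $\rho(\Pi)$. Let $U=V^N$ and let $U'$ be its
orthogonal complement. Then $V=U\oplus U'$ is a rational decomposition.

\begin{lemma}\label{descends}
The homomorphism $\varphi$ vanishes on the kernel $\Pi_0$ of the action of
$\Pi$ on $U$.
\end{lemma}

\begin{proof}
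Put $\Ld'=\Ld\cap U'$, and let $R$ be the ring of rational numbers with
denominator prime to $p$. The projection of $V$ onto $U'$ is
$Id-|N|^{-1}\sum_{g\in N}g$, so it maps $\Ld$ into $R\Ld'$. Hence the
$U'$-components $s'(\g)$ of the translation parts define a $1$-cocycle of
$\rho(\Pi)$ with values in $A=U'/R\Ld'$. On $A$ the number $|N|$ is invertible
and $\sum_{g\in N}g$ acts as zero. So $A^N=0$ and $H^1(N,A)=0$, whence
$H^1(\rho(\Pi),A)=0$. After moving the origin of $U'$ we may thus assume that
$s'(\g)\in R\Ld'$ for all $\g\in\Pi$.

Suppose that $B=\rho(\g)$ has order $p$ for some $\g\in\Pi_0$. Then
$c=s(\g)$ lies in $R\Ld'$. Put $C=Id+B+\dots+B^{p-1}$. The element $\g^p$ is
the translation by $Cc$, so $Cc\in\Ld'$. Choose an integer $q\equiv1\pmod p$
with $qc\in\Ld'$, and set
$$\ld=qc+\tfrac{1-q}{p}\,Cc\ \in\ \Ld'.$$
Since $C^2=pC$, we have $C(c-\ld)=0$. Thus $x\mapsto Bx+c-\ld$ is an element of
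order $p$ in $\Pi$, a contradiction.

It follows that $\Ld'=\Pi_0\cap\Ld$ has index prime to $p$ in $\Pi_0$, so
$\varphi(\Pi_0)=\varphi(\Ld')$. Finally, for $\ld\in\Ld'$ we have
$|N|\,\varphi(\ld)=\varphi(\sum_{g\in N}g\ld)=0$.
\end{proof}

\smallskip
\noindent{\it Proof of Theorem \ref{odd}.}
By the lemma, $\varphi$ is defined on $\Pi/\Pi_0$, which is a crystallographic
group acting on $U$. Let $L$ be its lattice of translations and $P^+$ its
holonomy group, which is a $p$-group. Let $P\subset P^+$ be the image of $G$.
Then $k=k_0+k_1$, where
$$\varphi(L)\simeq\Z_p^{\,k_0},\qquad P^+/P\simeq\Z_p^{\,k_1}.$$
Put $d=\dim U^{P^+}$ and $m=\dim U-d$.

Filter $L$ by invariant sublattices so that the successive quotients are
torsion-free and irreducible over $\Q$. Let $L_i$ be a quotient on which $P^+$
acts non-trivially. The image of $P^+$ in $\mathrm{GL}(L_i)$ contains a central
element $z$ of order $p$, and $z$ has no non-zero fixed vector. So
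$L_i/(Id-z)L_i$ has order $p^{\,\mathrm{rank}(L_i)/(p-1)}$. The group
$\varphi(L)$ is a quotient of the coinvariants of $P^+$ in $L/pL$, and taking
coinvariants is right exact. Therefore
\begin{equation}\label{kzero}
k_0\le d+\frac m{p-1}.
\end{equation}

(i) Here $N=G$, so $P$ is trivial and $d+m=\beta_1$. The group
$P^+\simeq\Z_p^{\,k_1}$ acts faithfully on the sum of $m/(p-1)$ non-trivial
irreducible rational representations, each with cyclic image. So
$k_1\le m/(p-1)$, and (\ref{kzero}) gives $k\le d+m=\beta_1$. Moreover
$b(M)\ge\dim\ext^*U=2^{\beta_1}$.

(ii) We have $\det(Id+g)\ge0$ for every orthogonal matrix $g$. Keeping only the
identity element in the average over $P$, we get
$$b(M)\ \ge\ \dim(\ext^*U)^P\ \ge\ \frac{2^{d+m}}{|P|}
\ \ge\ \frac{2^{d+m+k_1}}{|P^+|}.$$
The group $P^+$ embeds in $\mathrm{GL}(m,\Q)$. By Minkowski's theorem (cf.\
\cite{Se2}), its order is $p^e$ with
$$e\le\sum_{j\ge0}\Big\lfloor\frac m{p^j(p-1)}\Big\rfloor
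\le\frac{mp}{(p-1)^2}.$$
For $p\ge5$ we have $p^p\le2^{(p-1)(p-2)}$. Indeed $5^5<2^{12}$, and
$p<2^{p-3}$ for $p\ge7$. Hence $|P^+|\le2^{m-m/(p-1)}$, and by (\ref{kzero}),
$b(M)\ge2^{d+m/(p-1)+k_1}\ge2^k$. \qed

\medskip

Together with Corollary \ref{carlsson} this gives

\begin{cor}
The Halperin-Carlsson conjecture holds at every prime for flat manifolds whose
holonomy group is a $2$-group, in particular for all GHW manifolds.
\end{cor}

\section{Rational Homology Spheres and GHW Manifolds}\label{ghw}

The holonomy group $G$ of a GHW manifold of dimension $n$ is a subgroup of
index two in the group $\mathrm D(n)$ of diagonal matrices with entries $\pm1$
(cf.\ \cite{RS}, Theorem 3.1). Each of the $2^n$ irreducible characters of
$\mathrm D(n)$ occurs exactly once in $\ext^*\R^n$, and exactly two of them are
trivial on $G$. So $b=2$ for all GHW manifolds, oriented or not.

\begin{theorem}\label{spheres}
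Let a finite group $K$ act freely on a flat manifold $M$.

{\rm(i)} If $b(M)=2$, in particular if $M$ is a rational homology sphere, then
the Sylow $2$-subgroups of $K$ are cyclic. Consequently $K$ is solvable.

{\rm(ii)} If $M$ is a GHW manifold, then all Sylow subgroups of $K$ are cyclic.
If moreover $\beta_1=0$, then $K$ is a cyclic $2$-group.
\end{theorem}

\begin{proof}
(i) By Theorem \ref{twogroups}, a Sylow $2$-subgroup is generated by one
element. Then $K$ has a normal $2$-complement by Burnside's transfer theorem,
and this complement is solvable by the Feit-Thompson theorem.

(ii) We have $\beta_1\le b(M)-1=1$. Let $p$ be odd. By Theorem \ref{odd}(i),
$K$ contains no subgroup $\Z_p^{\,2}$, so its Sylow $p$-subgroups are cyclic
(cf.\ \cite{Bro}, Ch.~VI, \S9). If $\beta_1=0$, it contains no element of order
$p$.
\end{proof}

\begin{remark}{\rm
In dimensions congruent to $1$ modulo $4$, restrictions of this kind hold for
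arbitrary rational homology spheres, by the work of Davis on the
semicharacteristic \cite{Da}. In general they depend on flatness. Indeed,
Cooper and Long \cite{CL} showed that every finite group acts freely on some
rational homology sphere of dimension three.
}\end{remark}

\section{Examples}\label{examples}

We first show that the bound $2^k\le b(M)$ is attained for diagonal holonomy of
every rank. Let $C_i$ be the reflection of $\R^n$ in the $i$-th coordinate. The
GHW group $K_n$ of \cite{LS} and \cite{RS} is generated by the translation by
$e_1$ and the maps $x\mapsto C_ix+e_{i+1}/2$, $1\le i\le n-1$. Adjoining the
translation by $e_1/2$, we get a group which contains $K_n$ with index two. It
is conjugate to $K_n$ by a rescaling of the first coordinate, so it is
torsion-free. Thus $\R^n/K_n$ has a free involution. For $0\le j\le n-1$, the
manifold
$$(\R^{j+1}/K_{j+1})\times T^{\,n-j-1}$$
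has holonomy group $\Z_2^{\,j}$, total Betti number $2^{n-j}$, and a free
action of $\Z_2^{\,n-j}$.

The divisibility can be much stronger than the inequality. For $j\ge2$, let $M$
be the flat manifold of dimension $2j+1$ with fundamental group
$\G=\Z[i]^j\rtimes\Z$, where the generator of $\Z$ acts by multiplication by
$i$. Replacing $\Z[i]$ by $(1+i)^{-1}\Z[i]$ gives a Bieberbach group in which
$\G$ is normal, with quotient $\Z_2^{\,j}$. By (\ref{betti}),
$$b(M)=2\cdot\tfrac14\,(4^j+2\cdot2^j)=2^j\,(2^{j-1}+1).$$
So Theorem \ref{main} shows that $j$ is exactly the largest rank of an
elementary abelian $2$-group acting freely on $M$. The inequality
$2^k\le b(M)$ would give only $k\le2j-1$.

The estimate $b(M)\ge2^{\dim M}/|G|$, of the kind used in Section
\ref{oddprimes}, cannot replace the argument of Section \ref{character}. For
odd $n\ge5$, the Hantzsche-Wendt group $\G_n$ of \cite{Sz} and \cite{RS} is
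generated by $\Z^n$ and the maps $x\mapsto-C_ix+(e_i+e_{i+1})/2$, with indices
modulo $n$. The cyclic permutation of the coordinates induces an isometry of
$\R^n/\G_n$. Its mapping torus is a flat manifold of dimension $n+1$ with
holonomy group of order $n\,2^{n-1}$, and for it the estimate reads
$b\ge4/n$.

Finally, Theorem \ref{main} does not extend to almost flat manifolds. The group
$$\Pi=\la\,x,y,c\ :\ [x,y]=c^2,\ [x,c]=[y,c]=1\,\ra$$
is a lattice in the three-dimensional Heisenberg group, and it maps onto
$\Z_2^{\,3}$. The kernel is the fundamental group of a nilmanifold on which
$\Z_2^{\,3}$ acts freely. Its rational Betti numbers are $1,2,2,1$, so $b=6$ is
smaller than $2^3$.

\bigskip

\noindent{\bf Some problems and questions:}

\begin{itemize}
\item[{\bf 1.}] Let $p$ be odd and let $\Z_p^{\,k}$ act freely on a flat
manifold $M$. Is $2^k\le b(M)$ for an arbitrary holonomy group?
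\item[{\bf 2.}] Does Carlsson's inequality, with coefficients in $\Z_2$, hold
for all almost flat manifolds?
\item[{\bf 3.}] Which cyclic $2$-groups act freely on a GHW manifold with
$\beta_1=0$?
\end{itemize}

\end{document}
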